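# Exact shadow of the five-dimensional Myers–Perry black hole with two arbitrary spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shadow of a five-dimensional black hole is a three-dimensional body in the space of impact parameters. We find it in closed form for the Myers–Perry black hole with arbitrary spins and inclination, and obtain the capture region of massive particles at the same time. The shadow is a convex envelope of spheres whose support function contains a single square root. Its diameter depends only on the mass. Unless it is a round ball, its widths also determine the magnitudes of the two spins and, when these differ, the inclination. Its volume decreases with each spin and is monotonic in the inclination. The volume lies between $(10+3\pi)/32$ and $1$ times the static value, and both bounds are sharp. We also show that Myers–Perry shadows are convex in every dimension, but that in six or more dimensions rotation can enlarge them without limit.

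## I. Introduction

A black hole in front of a bright background removes from the sky all the rays that it captures. For the Kerr black hole the resulting shadow was found by Bardeen [1], and its size and shape carry information on the spin and the inclination [2,3]. Rotation makes this shadow smaller, in line with the conjecture that the Schwarzschild black hole is the largest one of a given mass [4].

In higher dimensions the Kerr solution is replaced by that of Myers and Perry [5]. In five dimensions (5D) it has two spin parameters $a,b$. Its geodesic equations separate [6], and its orbits have been studied in detail [7]. Papnoi, Atamurotov, Ghosh and Ahmedov [8] plotted two-dimensional shadows for $a=b$, observed that they shrink with the spin, and left unequal spins open. Further two-dimensional images were given in [9]. Novo, Cunha and Herdeiro [10] obtained the full three-dimensional shadow, or hypershadow, for $a=b$. They found a body of revolution and asked whether this is due to the equality of the spins.

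Less is known for $a\ne b$. Gooding and Frolov [11] reduced the capture problem to the vanishing of a discriminant. They solved it to second order in the spins for light and to first order for massive particles, and found numerically that rotation reduces the cross section. Yang [12] ray-traced the equal-spin and single-spin hypershadows and observed monotonic trends in spin and inclination. Sarıoğlu [13] built the shadow boundary of a charged AdS generalization from its two-parameter family of spherical orbits. To our knowledge, neither a closed form of the general capture region nor a proof of these trends has been given.

The purpose of this paper is to supply both, for all spins including extremal ones, all inclinations and all particle speeds. Sec. II recalls the metric, and Sec. III solves the capture condition. Sec. IV gives the main result, Eq. (12), and its consequences for the observables and the volume. Sec. V treats arbitrary dimension, and Sec. VI concludes. We set $c=1$.

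## II. Five-dimensional Myers–Perry black hole

With $x=r^2$, the metric is [5,6]

$$
\begin{aligned}
ds^2={}&-dt^2+\frac{\rho^2}{4\Delta}dx^2+\rho^2d\theta^2+(x+a^2)\sin^2\theta\,d\phi^2+(x+b^2)\cos^2\theta\,d\psi^2\\
&+\frac{r_0^2}{\rho^2}\left(dt+a\sin^2\theta\,d\phi+b\cos^2\theta\,d\psi\right)^2,
\end{aligned}\tag{1}
$$

where $\rho^2=x+a^2\cos^2\theta+b^2\sin^2\theta$, $\Delta=(x+a^2)(x+b^2)-r_0^2x$ and $0\le\theta\le\pi/2$. The mass is $3\pi r_0^2/8G$, and all comparisons are made at fixed mass. We define

$$
\mu_\pm=r_0^2-(a\pm b)^2,\qquad y=x-\tfrac14(\mu_++\mu_-).
$$

Then $\Delta=y^2-\mu_+\mu_-/4$, and the event horizon is at $y_+=\frac12\sqrt{\mu_+\mu_-}$.

Black holes fill the square $|a|+|b|\le r_0$, except for its four corners, which are naked singularities. Equivalently, $\mu_\pm\ge0$ and they do not both vanish. The black hole is extremal when one of them vanishes.

## III. Particle motion

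Consider a particle of mass $m\ge0$ arriving from infinity with speed $0<v\le1$. We scale the affine parameter so that $E^2-m^2=1$, that is, $E=1/v$. The separated equations [6] are $\rho^4\dot\theta^2=\Theta$ and $\rho^4\dot x^2=4R$, with

$$
\begin{aligned}
\Theta={}&\mathcal K+a^2\cos^2\theta+b^2\sin^2\theta-\frac{L_\phi^2}{\sin^2\theta}-\frac{L_\psi^2}{\cos^2\theta},\\
R={}&\Delta\Big[x-\mathcal K+(a^2-b^2)\Big(\frac{L_\phi^2}{x+a^2}-\frac{L_\psi^2}{x+b^2}\Big)\Big]\\
&+r_0^2(x+a^2)(x+b^2)\Big(E+\frac{aL_\phi}{x+a^2}+\frac{bL_\psi}{x+b^2}\Big)^2 .
\end{aligned}\tag{2}
$$

For incidence from the angle $\theta_0$, the impact parameter is the Euclidean three-vector [11]

$$
\mathbf p=\Big(\frac{L_\phi}{\sin\theta_0},\ \frac{L_\psi}{\cos\theta_0},\ \pm\sqrt{\Theta(\theta_0)}\Big).
$$

In the same space we introduce

$$
\begin{aligned}
\mathbf U&=(a\sin\theta_0,\ b\cos\theta_0,\ 0),\qquad \mathbf V=(b\sin\theta_0,\ a\cos\theta_0,\ 0),\\
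\mathbf s_\pm&=\mathbf U\pm\mathbf V=(a\pm b)(\sin\theta_0,\ \pm\cos\theta_0,\ 0).
\end{aligned}\tag{3}
$$

Note that $|\mathbf s_\pm|\le r_0$. The constants of motion are $L_\phi=p_1\sin\theta_0$, $L_\psi=p_2\cos\theta_0$ and $\mathcal K=|\mathbf p|^2-|\mathbf V|^2$. In this form the relations also hold at $\theta_0=0$ and $\pi/2$.

The particle is captured when $R>0$ for all $y>y_+$. We denote by $\mathcal S$ the closure of the set of captured $\mathbf p$. The isometry $(t,\phi,\psi)\to-(t,\phi,\psi)$ turns rays traced back from a distant observer into incoming rays. For $v=1$, therefore, $\mathcal S$ is the shadow, up to the orientation of the screen axes.

### A. The radial potential as a determinant

Put $X=r_0^2E+aL_\phi+bL_\psi$ and $l=bL_\phi+aL_\psi$. The apparent poles of $R$ cancel, and collecting terms gives

$$
R=\Delta\,(x+r_0^2E^2-\mathcal K)+x(X^2-l^2)+2ab\,Xl+(r_0^2-a^2-b^2)\,l^2 .
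$$

In terms of

$$
X_\pm=X\pm l=r_0^2E+\mathbf s_\pm\cdot\mathbf p,\qquad \kappa=\tfrac14(\mu_++\mu_-)+r_0^2E^2-\mathcal K,
$$

this becomes

$$
R=\Delta\,(y+\kappa)+yX_+X_-+\tfrac14\left(\mu_-X_+^2+\mu_+X_-^2\right)=-\tfrac14\det M(y),\tag{4}
$$

where

$$
M(y)=\begin{pmatrix}\mu_+&X_+&-2y\\ X_+&y+\kappa&X_-\\ -2y&X_-&\mu_-\end{pmatrix}.
$$

On vectors $z=(\xi^2,2\xi\eta,\eta^2)$ the quadratic form $z^TM(y)z$ does not depend on $y$. It equals

$$
Q(\xi,\eta)=\mu_+\xi^4+4X_+\xi^3\eta+4\kappa\,\xi^2\eta^2+4X_-\xi\eta^3+\mu_-\eta^4 .\tag{5}
$$

Conversely, every symmetric matrix that represents $Q$ in this way is one of the $M(y)$. Thus $R$ is the classical resolvent cubic of the quartic $Q$.

This quartic is a difference of squares:

$$
Q=r_0^2\left(\xi^2+2E\xi\eta+\eta^2\right)^2-\left|\xi^2\mathbf s_+-2\xi\eta\,\mathbf p+\eta^2\mathbf s_-\right|^2 .\tag{6}
$$

To check the middle coefficient, use $\mathbf s_+\cdot\mathbf s_-=|\mathbf U|^2-|\mathbf V|^2$ and $|\mathbf U|^2+|\mathbf V|^2=a^2+b^2$. The other coefficients are immediate.

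### B. Capture condition

We now show that capture is decided by the sign of $Q$ at positive values of $\lambda=\xi/\eta$.

*(i) If $Q>0$ for all $\lambda>0$, the particle is captured.*

Fix $y>y_+$ and choose $k>0$ with $k+\mu_+\mu_-/k=4y$. The block formed by the four corners of $M$ has determinant $-4\Delta\neq0$, and its quadratic form is $(\mu_+z_1-kz_3)(z_1-\mu_-z_3/k)$. By Eq. (4), its Schur complement is $R/\Delta$. Completing the square and inserting $z=(\lambda,2,1/\lambda)$ gives

$$
\frac{Q}{\xi^2\eta^2}=\Big(\mu_+\lambda-\frac k\lambda+C_1\Big)\Big(\lambda-\frac{\mu_-}{k\lambda}+C_2\Big)+\frac{4R}{\Delta},\tag{7}
$$

where $C_1$ and $C_2$ do not depend on $\lambda$. At least one of $\mu_\pm$ is positive, and the factor containing it runs from $-\infty$ to $+\infty$ on $\lambda>0$. Evaluating Eq. (7) at the zero of that factor gives $R>0$.

*(ii) If $Q<0$ for some $\lambda>0$, the particle is not captured.*

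Since $E\ge1$, we can write $\lambda^2+2E\lambda+1=(\lambda+\lambda_*)(\lambda+1/\lambda_*)$ with $\lambda_*>0$. By Eq. (6), $Q(-\lambda_*,1)\le0$. If equality held, the vector in Eq. (6) would vanish there too, and we would have

$$
Q(\lambda,1)=(\lambda+\lambda_*)^2\left[r_0^2(\lambda+1/\lambda_*)^2-|\lambda\mathbf s_++\mathbf s_-/\lambda_*|^2\right].
$$

This is nonnegative for $\lambda>0$ by the triangle inequality, contrary to the assumption.

Hence $Q$ is negative at one positive and one negative value of $\lambda$. The same holds for $Q_\epsilon=Q+4\epsilon\,\xi^2\eta^2$ with $\epsilon>0$ small. These two values divide the real projective line into an arc through $0$ and an arc through $\infty$. Since $Q_\epsilon\ge0$ at $0$ and at $\infty$, each arc contains two roots, counted with multiplicity, and

$$
Q_\epsilon=-C\,(\xi-\lambda_1\eta)(\xi+\lambda_2\eta)\,(\eta-\lambda_3\xi)(\eta+\lambda_4\xi)\tag{8}
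$$

with $C>0$, $\lambda_i\ge0$, $\lambda_1\lambda_3<1$ and $\lambda_2\lambda_4<1$. Put $\Lambda=\lambda_1\lambda_2\lambda_3\lambda_4<1$, so that $\mu_+\mu_-=C^2\Lambda$.

The first pair of factors in Eq. (8) is a linear form in $z$, and so is the second pair. Their product is a singular quadratic form that represents $Q_\epsilon$. Its matrix is therefore $M(y)$ with $\kappa$ replaced by $\kappa+\epsilon$, and the coefficient of $z_1z_3$ gives

$$
4y=C(1+\Lambda)>2C\sqrt\Lambda=4y_+ .
$$

At this radius Eq. (4) gives $R+\epsilon\Delta=0$. So $R<0$ somewhere outside the horizon, which proves (ii).

## IV. Shadow of a 5D black hole with two spins

Set $\lambda=e^\tau$. Equation (6) then reads $Q/(4\xi^2\eta^2)=\varrho(\tau)^2-|\mathbf p-\mathbf c(\tau)|^2$, where

$$
\varrho(\tau)=r_0(E+\cosh\tau),\qquad \mathbf c(\tau)=\mathbf U\cosh\tau+\mathbf V\sinh\tau .\tag{9}
$$

Let $B_\tau$ be the closed ball with this radius and centre. The intersection of all the $B_\tau$ is convex. It has interior points, because $|\mathbf c|\le r_0\cosh\tau$. By (i) its interior is captured, and by (ii) nothing outside it is. Therefore

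$$
\mathcal S=\bigcap_{\tau\in\mathbb R}B_\tau .\tag{10}
$$

A convex body is determined by its support function $h(\mathbf e)=\max_{\mathbf p\in\mathcal S}\mathbf e\cdot\mathbf p$, where $|\mathbf e|=1$. Put $A_\pm=r_0+\mathbf s_\pm\cdot\mathbf e\ge0$ and $g=\sqrt{A_+A_-}$, and assume first that $g>0$. The support function of $B_\tau$ is $r_0E+\frac12(A_+e^\tau+A_-e^{-\tau})$. Its minimum over $\tau$ is $r_0E+g$, so $h\le r_0E+g$. Equality holds provided that $\mathcal S$ contains the point

$$
\mathbf p(\mathbf e)=\mathbf c(\tau_0)+\varrho(\tau_0)\,\mathbf e,\qquad \tau_0=\tfrac12\ln(A_-/A_+).\tag{11}
$$

To verify this we use four-vectors with signature $(+,-,-,-)$. Let $u=e^{\tau-\tau_0}$, $\varrho_0=\varrho(\tau_0)$ and $T_\pm=e^{\pm\tau_0}(r_0,\mathbf s_\pm)$. Then

$$
\big(\varrho(\tau),\ \mathbf c(\tau)-\mathbf p(\mathbf e)\big)=\varrho_0\,(1,-\mathbf e)+\tfrac12(u-1)\left(T_+-T_-/u\right).
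$$

The vector $(1,-\mathbf e)$ is null, its product with each of $T_\pm$ is $g$, and $T_\pm^2\ge0$. Squaring gives

$$
\varrho(\tau)^2-|\mathbf c(\tau)-\mathbf p(\mathbf e)|^2\ \ge\ \frac{(u-1)^2}{2u}\left[2\varrho_0g-r_0^2+\mathbf s_+\cdot\mathbf s_-\right].
$$

Here $2\varrho_0g=2r_0Eg+r_0(A_++A_-)$. The parts of $\mathbf s_\pm$ orthogonal to $\mathbf e$ have squared length at most $r_0^2-(A_\pm-r_0)^2\le2r_0A_\pm$, so

$$
\mathbf s_+\cdot\mathbf s_-\ge(A_+-r_0)(A_--r_0)-2r_0g .
$$

The bracket is thus at least $g^2+2r_0(E-1)g>0$. Hence $\mathbf p(\mathbf e)$ lies in $\mathcal S$, and strictly inside every $B_\tau$ with $\tau\ne\tau_0$. There are at most two directions with $g=0$, and they follow by continuity.

This proves the main result. *For every 5D Myers–Perry black hole, every inclination and every speed, the capture region is the convex body with support function*

$$
\boxed{\,h(\mathbf e)=\frac{r_0}{v}+\sqrt{(r_0+\mathbf s_+\cdot\mathbf e)(r_0+\mathbf s_-\cdot\mathbf e)}\,}\tag{12}
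$$

Equation (11) gives the boundary point with outward normal $\mathbf e$. The speed enters only through the first term of Eq. (12). The capture region of a massive particle is therefore the set of points within a distance $r_0(1/v-1)$ of the shadow.

Two known limits serve as checks. For $a=b$ and $v=1$, the shadow meets its symmetry axis at distances $r_0+\sqrt{r_0(r_0\pm2a)}$ from the origin. These are the impact parameters of the two extreme light rings of [10]. For small spins and $v=1$,

$$
h\simeq2r_0+\mathbf U\cdot\mathbf e-\frac{(\mathbf V\cdot\mathbf e)^2}{2r_0},
$$

which is the displaced ellipsoid of [11], with relative volume $1-|\mathbf V|^2/4r_0^2$.

The passage from Eq. (10) to Eq. (12) used only $|\mathbf s_\pm|\le r_0$. Below we use these equations to extend $\mathcal S$ continuously to the corners of the square.

### A. Observables

The width $w(\mathbf e)=h(\mathbf e)+h(-\mathbf e)$ can be measured without knowing the position of the black hole on the screen. Writing $\mathbf s_\pm\cdot\mathbf e=r_0\sin\chi_\pm$ with $|\chi_\pm|\le\pi/2$, we find

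$$
w(\mathbf e)=\frac{2r_0}{v}+2r_0\cos\frac{\chi_+-\chi_-}{2}.\tag{13}
$$

The maximum is attained exactly when $\mathbf e\perp\mathbf V$. Hence *the diameter of the shadow is $4r_0$ for all spins and inclinations*. The spin independence of the equatorial size for a single spin was noticed in [14].

For a rotating black hole, $\mathbf V=0$ means that it has a single spin and is viewed from its plane of rotation. In that case $\mathcal S$ is exactly the static ball, displaced by $\mathbf U$. This explains the nearly round, shifted shadows seen numerically in [12].

For $\mathbf V\neq0$ and known $v$, the parameters can be recovered from the widths in three steps.

1. The diameter gives $r_0$. Equation (13) then gives $|\chi_+-\chi_-|$ in every direction, and its zero set is the great circle orthogonal to $\mathbf V$.
2. At a point $\mathbf e$ of this circle, the transverse slope of $|\chi_+-\chi_-|$ is $2|\mathbf V|/\sqrt{r_0^2-(\mathbf U\cdot\mathbf e)^2}$. Its minimum gives $|\mathbf V|$. Its maximum gives the length of the part of $\mathbf U$ orthogonal to $\mathbf V$.
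3. Let $U_\parallel$ be the component of $\mathbf U$ along $\mathbf V$. In that direction
$$\chi_+-\chi_-=\arcsin\frac{U_\parallel+|\mathbf V|}{r_0}-\arcsin\frac{U_\parallel-|\mathbf V|}{r_0}.$$
This is a strictly increasing function of $|U_\parallel|$, and so determines it.

Finally,

$$
a^2+b^2=|\mathbf U|^2+|\mathbf V|^2,\quad |ab|=|\mathbf U\cdot\mathbf V|,\quad a^2\cos^2\theta_0+b^2\sin^2\theta_0=|\mathbf V|^2 .\tag{14}
$$

Label the two rotation planes so that $|a|\ge|b|$. Then *the widths of any shadow that is not a ball determine the mass, $|a|$ and $|b|$, and also $\theta_0$ if $|a|\neq|b|$*. The shape contains no further information. Reversing $a$ or $b$ merely reflects $\mathcal S$ in $p_1$ or $p_2$, and for $|a|=|b|$ a change of $\theta_0$ merely rotates it.

We can also answer the question raised in [10]. If $\mathbf U$ and $\mathbf V$ are linearly dependent, Eq. (12) is axially symmetric. Conversely, if $\mathbf V\ne0$, a symmetry axis must be parallel to $\mathbf V$ by step 1. The slope in step 2 must then be constant, which forces $\mathbf U\times\mathbf V=0$. Thus *the shadow is a body of revolution if and only if $(a^2-b^2)\sin2\theta_0=0$*.

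### B. Volume and inclination

Let $\mathcal V$ be the volume of $\mathcal S$, that is, the capture cross section. Take a nonextremal black hole with $\mathbf V\ne0$. With a prime denoting $d/d\tau$, define

$$
J=|\mathbf c'|=\tfrac12\sqrt{(a+b)^2e^{2\tau}+(a-b)^2e^{-2\tau}+2(a^2-b^2)\cos2\theta_0},
$$

and put $\boldsymbol\nu=\mathbf c'/J$ and $\sigma=\varrho'/J$. The function

$$
4(J^2-\varrho'^2)=2r_0^2+2(a^2-b^2)\cos2\theta_0-\mu_+e^{2\tau}-\mu_-e^{-2\tau}\tag{15}
$$

is concave and equals $4|\mathbf V|^2>0$ at $\tau=0$. It has two simple zeros $\tau_1<0<\tau_2$, at which $\sigma=-1$ and $\sigma=+1$ respectively.

The normals with $\tau_0(\mathbf e)=\tau$ are those with $\mathbf e\cdot\boldsymbol\nu=-\sigma$. By Eq. (11), the boundary of $\mathcal S$ is therefore a union of circles labelled by $\tau\in[\tau_1,\tau_2]$. Each has centre $\mathbf c-\varrho\sigma\boldsymbol\nu$, radius $\varrho\sqrt{1-\sigma^2}$ and normal $\boldsymbol\nu$. The circles are disjoint, since each lies strictly inside all the other balls.

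Because $\mathcal S\subset B_\tau$, the plane of each circle cuts $\mathcal S$ exactly in the disc that the circle spans. Two discs cannot meet, for the ends of a common chord would lie on both circles. The discs thus sweep $\mathcal S$ once. They start from the boundary point with outward normal $\boldsymbol\nu(\tau_1)$, so they advance along $-\boldsymbol\nu$.

By Guldin's rule, the swept volume is the integral of the disc area times the normal velocity of its centre:

$$
\mathcal V=\pi\int_{\tau_1}^{\tau_2}\varrho^2(1-\sigma^2)\left[(\varrho\sigma)'-J\right]d\tau .
$$

Integrating the term $\varrho^3(1-\sigma^2)\sigma'$ by parts and using $\varrho'=\sigma J$, we obtain

$$
\mathcal V=\frac{2\pi}{3}\left[\varrho(\tau_1)^3+\varrho(\tau_2)^3\right]-\pi\int_{\tau_1}^{\tau_2}\varrho^2\Big(J+\frac{\varrho'^2}{J}\Big)d\tau .\tag{16}
$$

This is an elliptic integral in $e^\tau$, and it is elementary for $|a|=|b|$. The extremal values are its limits.

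When Eq. (16) is differentiated with respect to $\theta_0$, the endpoint terms cancel, because $J=|\varrho'|$ at both ends. What remains is

$$
\frac{\partial\mathcal V}{\partial\theta_0}=\frac\pi2\,(a^2-b^2)\sin2\theta_0\int_{\tau_1}^{\tau_2}\frac{\varrho^2(1-\sigma^2)}{J}\,d\tau .\tag{17}
$$

Hence *for $|a|>|b|$ the volume increases strictly with $\theta_0$*. For $\theta_0$ in any compact subinterval of $(0,\pi/2)$, the integrand stays bounded away from zero near $\tau=0$ as extremality is approached. The strict monotonicity therefore holds for extremal black holes too.

### C. Volume and spin

We use the Brunn–Minkowski inequality [15]. For convex bodies $K,L\subset\mathbb R^3$ with interior points and $0<s<1$,

$$
\mathrm{Vol}\big((1-s)K+sL\big)^{1/3}\ge(1-s)\,\mathrm{Vol}(K)^{1/3}+s\,\mathrm{Vol}(L)^{1/3},
$$

with equality only if $K$ and $L$ differ by a translation and a dilation.

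At fixed $\theta_0$ and $v$, the square root in Eq. (12) is the geometric mean of two nonnegative affine functions of $(a,b)$, so it is concave. The body $\mathcal S$ at an average of spins therefore contains the corresponding average of the bodies. It follows that *$\mathcal V^{1/3}$ is a concave function of $(a,b)$*. It is also even in $a$ and in $b$, so it is nonincreasing in $|a|$ and in $|b|$.

To see when the decrease is strict, suppose that $\mathcal V(a_1,b)=\mathcal V(a_2,b)$ with $0\le a_1<a_2$. Then $\mathcal V$ is constant on $[-a_2,a_2]$. By the equality case, the bodies at $\pm a_2$ are translates of each other. The body at $a=0$ contains their average and has the same volume, so it is a translate as well.

The bodies at $a=0$ and $a=a_2$ thus have the same widths. By Sec. IV A they have the same $|\mathbf V|$, which requires $\theta_0=\pi/2$. If $b\ne0$, they would also have the same $a^2+b^2$, which is impossible. We conclude that *the volume decreases strictly with $|a|$, except for $b=0$, $\theta_0=\pi/2$, where it is constant*. The same holds for $|b|$, with the exception $a=0$, $\theta_0=0$.

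A stronger statement holds when both spins are multiplied by a common factor $s\ge0$, as in the family $a=b$ of [8]. The function $h-\mathbf U\cdot\mathbf e$ is concave in $s$ and has zero derivative at $s=0$, so it is nonincreasing. The recentred bodies $\mathcal S-\mathbf U$ are therefore nested.

We can now bound the volume. By Eq. (10), $\mathcal S\subset B_0$, with equality only for $\mathbf V=0$. For the lower bound take $|a|\ge|b|$. By Eq. (17) we may set $\theta_0=0$, and by concavity the minimum over the square is at a corner.

At $(0,\pm r_0)$ the body is a ball of the static size. At $(\pm r_0,0)$ we have $h=r_0/v+r_0\sqrt{1-e_2^2}$. This describes the points within a distance $r_0/v$ of a flat disc of radius $r_0$, whose volume is elementary. Thus *every 5D Myers–Perry black hole satisfies*

$$
\Big(\frac{4\pi}{3v^3}+\frac{\pi^2}{v^2}+\frac{2\pi}{v}\Big)r_0^3\ <\ \mathcal V\ \le\ \frac{4\pi}{3}\Big(1+\frac1v\Big)^3r_0^3 .\tag{18}
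$$

The left inequality is strict by concavity if $b\ne0$, and by the strict decrease in $|a|$ if $b=0$. It is approached as $a\to r_0$ with $b=0$ and $\theta_0=0$. For light, with $\mathcal V_0=32\pi r_0^3/3$ the static volume, the sharp range is

$$
\frac{10+3\pi}{32}<\frac{\mathcal V}{\mathcal V_0}\le1 .\tag{19}
$$

## V. Shadow in higher dimensions

We now ask which of these properties hold for light in any dimension $D\ge4$. Let $\mathsf A$ be the antisymmetric $(D-1)\times(D-1)$ matrix whose $2\times2$ blocks contain the spins, and let $n\in S^{D-2}$. Define

$$
\mathsf G=(r^2-\mathsf A^2)^{-1},\qquad N=n\cdot\mathsf Gn,\qquad f=1-\frac{r_0^{D-3}r^2}{\det(r+\mathsf A)} .
$$

The Myers–Perry metric [5] can be written as

$$
ds^2=-dt^2+dn\cdot\mathsf G^{-1}dn+\frac{r^2N}{f}dr^2+\frac{1-f}{r^2N}\,(dt+\mathsf An\cdot dn)^2 .
$$

We assume that there is a horizon, at the largest positive zero $r_+$ of $f$.

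Let $p\perp n$ be the momentum conjugate to $n$, and set $E=1$. We invert the metric using $n\cdot\mathsf{GA}n=0$ and $\mathsf An\cdot\mathsf{GA}n=1-r^2N$. The null condition is

$$
Ng^{\mu\nu}p_\mu p_\nu=\frac{f\,p_r^2}{r^2}-\Phi_r-\frac{1-f}{r^2f}\,\Sigma_r^2=0,\tag{20}
$$

where

$$
\Phi_r=N(1-p\cdot\mathsf Gp)+(n\cdot\mathsf Gp)^2,\qquad \Sigma_r=1+p\cdot\mathsf{GA}n .
$$

The $\Phi_r$ are the generating functions of the integrals of the Neumann system, and they Poisson commute for different values of the parameter $r$ [16]. Each $\Sigma_r-1$ is a linear combination of the conserved angular momenta. Hence, for every fixed value of the parameter, both functions are constant along a ray. This is a form of the known integrability [17]. We may therefore evaluate them at infinity, where $n$ is the direction of the observer and $p$ is the impact parameter.

With $q=p+\mathsf An$, Eq. (20) becomes $f^2p_r^2=\Sigma_r^2-fW_r$, where

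$$
\begin{aligned}
\Sigma_r&=r^2N+q\cdot\mathsf{GA}n,\\
W_r&=\Sigma_r^2-r^2\Phi_r=(q\cdot\mathsf{GA}n)^2+r^2\left[N\,q\cdot\mathsf Gq-(n\cdot\mathsf Gq)^2\right].
\end{aligned}
$$

For Kerr, the sets $\Sigma_r^2=fW_r$ are the fixed-radius conics studied in [18].

By the Cauchy–Schwarz inequality, $W_r$ is a positive definite quadratic form in $q\perp n$. For a captured ray $\Sigma_r$ cannot vanish, and it tends to $1$ at infinity. Capture therefore means $\Sigma_r>\sqrt{fW_r}$ for all $r>r_+$. Taking the closure, we get

$$
\mathcal S=\{p:\ \gamma(p+\mathsf An)\le1\},\qquad \gamma(q)=\sup_{r>r_+}\frac{\sqrt{fW_r(q)}-q\cdot\mathsf{GA}n}{r^2N}.\tag{21}
$$

The quotient is convex and positively homogeneous in $q$. It is continuous at $r_+$ and behaves as $|q|/r$ at large $r$, so $\gamma$ is finite and positive for $q\ne0$. Thus *the shadow is a compact convex body in every dimension, for all spins and all viewing directions*.

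The decrease with spin, in contrast, does not persist. Take a single spin $a$ and an observer in its plane of rotation. Let $q_1$ be the component of $q$ along the direction of rotation and $q_\perp$ the rest. Then $N=1/(r^2+a^2)$ and $W_r=N|q|^2$, so

$$
\gamma(q)=\sup_{r>r_+}\frac{|q|\sqrt{r^2+a^2-r_0^{D-3}r^{5-D}}-aq_1}{r^2}.\tag{22}
$$

The volume is proportional to the average of $\gamma^{-(D-2)}$ over unit vectors $q$. For such $q$, and with $\zeta=r^{-2}$, the function to be maximized is

$$
\sqrt{F^2+a^2\zeta^2}-aq_1\zeta,\qquad F^2=\zeta-r_0^{D-3}\zeta^{(D-1)/2}.
$$

The function $F$ has a unique maximum $1/b_c$, at $r=r_c$, where

$$
r_c^{D-3}=\frac{D-1}{2}r_0^{D-3},\qquad b_c^2=\frac{D-1}{D-3}r_c^2,\qquad \frac{d^2F}{d\zeta^2}=-\frac{D-3}{4}\,b_cr_c^2 .
$$

This maximum is nondegenerate, so it moves smoothly with $a$. With $\varepsilon=ab_c/r_c^2$ we find, uniformly in $q$,

$$
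b_c\gamma=1-\varepsilon q_1+\frac{\varepsilon^2}{2}+\frac{2\varepsilon^2q_1^2}{D-1}+O(\varepsilon^3).
$$

The average of $q_1^2$ is $1/(D-2)$, and the volume is even in $a$. Relative to the static black hole,

$$
\frac{\mathcal V}{\mathcal V_0}=1+\frac{D-5}{2(D-3)}\,\frac{a^2}{r_c^2}+O(a^4).\tag{23}
$$

The correction is negative for Kerr and vanishes in five dimensions, in agreement with Sec. IV A. *For every $D\ge6$, arbitrarily slow rotation enlarges this shadow.*

For $D\ge6$ a horizon exists for all $a$, and the growth is unbounded. By Eq. (22), a ray with $aq_1\ge0$ is captured if

$$
r^2\left[r^2+q_1(2a-q_1)\right]+r_0^{D-3}r^{5-D}|q|^2>(r^2+a^2)\,|q_\perp|^2
$$

for all $r>r_+$. Let $a\ge r_0$ and $a\le q_1\le3a/2$, so that both terms on the left are positive. For $r\ge r_0$ the first term is at least $\frac34r_0^2(r^2+a^2)$. For $r\le r_0$ the second is at least $r_0^2a^2\ge\frac12r_0^2(r^2+a^2)$. The shadow therefore contains a cylinder of length $a/2$ and radius $r_0/\sqrt2$, and *its volume grows at least linearly as $a\to\infty$*.

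## VI. Conclusion

We have solved the capture problem for the general 5D Myers–Perry black hole. Its radial potential is the resolvent cubic of a quartic that is a difference of squares. This turns the capture region into an intersection of balls, with the support function (12).

The shrinking of the shadow seen in [8] for equal spins is now proved, for the full three-dimensional volume, for each spin separately, at every inclination and for particles of every speed. The decrease fails to be strict only for a single spin viewed from its plane of rotation, where the shadow is merely displaced. We have also obtained the exact cross section (16), its sharp range (18), and an explicit reconstruction of the parameters from the widths.

Convexity holds in all dimensions. The static black hole casts the largest Myers–Perry shadow in five dimensions, but in no higher dimension. We have not treated naked singularities or observers at a finite distance. It would be interesting to know whether an identity like Eq. (6) holds for the charged and AdS black holes of [13].
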